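\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{An Exponent Inequality for the Dynamics of the\\
Two-Dimensional Spin-Flip Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dynamic exponent of the two-dimensional spin-flip Ising model is
shown to obey $z(1+\theta)\ge 5/2$, where $t^\theta$ bounds the growth
of the mean damage caused by one spin, over all initial states. It is
also shown that single-flip algorithms need $L^{5/8-o(1)}$ sweeps at
criticality even when detailed balance and locality of the rates are
both given up. The measured damage exponent would give $z\ge2.09$. No
such estimate of $\theta$ is proved here, so the unconditional bound
$z\ge2$ for the usual dynamics is not raised.
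\end{abstract}

\section{Introduction}

The static exponents of the planar Ising model are known exactly, but
its rate of relaxation is not. At the critical temperature, the
correlation time of an $L\times L$ system is expected to grow as
$\tau\sim L^z$. The exponent $z$ should be shared by all members of the
class of model A \cite{HH}, in which the order parameter is not
conserved. Here we prove
\begin{equation}
z\ \ge\ \frac{5}{2(1+\theta)}, \label{main}
\end{equation}
where $\theta\ge0$ is any exponent such that the mean damage from one
reversed spin is $O(t^\theta)$, uniformly in the initial state and in
$L$. The number $5/2$ is exact. It equals $21/8-1/8$, the difference
between the four-arm exponent of spin clusters and the scaling dimension
of the spin.

There is a long record of numerical work on $z$. Lacasse, Vi\~nals and
Grant \cite{LVG} found $2.13\pm0.01$ by blocking spins in space and
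time. Nightingale and Bl\"ote \cite{NB} later obtained $2.1667(5)$.
Published bounds are much weaker. Using the magnetization as a trial
function gives $z\ge7/4$ \cite{Halperin,LS}. Lubetzky and Sly \cite{LS}
proved that $\tau$ is at most polynomial in $L$. Masaoka, Soejima and
Watanabe \cite{MSW} proved $\tau\ge c(L/\ln L)^2$, that is, $z\ge2$.

A second exponent of model A describes the initial growth of the
magnetization after a quench, and field theory treats it as independent
of $z$ \cite{JSS}. Grassberger \cite{Grassberger} measured it through
the growth of heat-bath damage from a disordered state, and found
$0.191(3)$. Exact identities between damage and static correlations go
back to Coniglio {\em et al.}\ \cite{Coniglio}. We know of no earlier
inequality like (\ref{main}).

The dependence of $z$ on the algorithm was raised as an open issue in
Ref.~\cite{LVG}. The proof of $z\ge2$ needs both local rates and
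detailed balance. It therefore does not cover demon algorithms
\cite{Creutz}, lifted irreversible chains \cite{TCV}, or acceptance
rules that inspect the whole configuration. We obtain a power-law lower
bound without either assumption.

Several ingredients are borrowed. Bounding a relaxation time by the flux
across a cut is a standard device \cite{LawlerSokal}, and it is known to
apply to lifted chains \cite{CLP}. The four-arm exponent was established
by Wu \cite{Wu}. The resulting scarcity of pivotal spins has been noticed
in work on noise sensitivity; see Ref.~\cite{GS} for that subject.

The result falls short of a sharper value of $z$. The inequality
(\ref{main}) is proved in full, but it exceeds $2$ only if $\theta<1/4$,
and the evidence for that is numerical.

\section{Method}

Let $\mu$ be the critical nearest-neighbor Ising measure on the
$L\times L$ square lattice with periodic boundaries. Write $\avg{\cdot}$
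for its averages, $\|f\|^2=\avg{f^2}$, and $M=\sum_x\sigma_x$. The box
$B_r(x)$ is $x+[-r,r]^2$, and $B_r=B_r(0)$. Throughout, $L$ is large,
$n=\lfloor L/10\rfloor$, and $\epsilon>0$ is arbitrarily small. The
positive constants $c$ and $C$ may depend on $\epsilon$ but not on $L$.

Except in Theorem~\ref{th:all}, spin $x$ flips at a rate
$c_x(\sigma)\le1$, so that time is measured in sweeps. The rates are
irreducible and satisfy detailed balance with respect to $\mu$. The
Metropolis and heat-bath rules are examples. Let $P_t=e^{t{\cal L}}$ be
the evolution operator, and put
$\nabla_xf=f(\sigma^{x,+})-f(\sigma^{x,-})$, where $\sigma^{x,\pm}$ is
$\sigma$ with spin $x$ set to $\pm1$. Detailed balance gives
\begin{equation}
-\avg{f\,{\cal L}g}=\tfrac12\sum_x\avg{c_x\,\nabla_xf\,\nabla_xg}.
\label{form}
\end{equation}

We use the normalized correlation function
$\varphi_M(t)=\avg{M\,P_tM}/\avg{M^2}$. It is a mixture of decaying
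exponentials, and $\varphi_M(t)\le e^{-t/\tau}$, where $\tau$ is the
inverse spectral gap. We set $z=\liminf_{L\to\infty}\ln\tau/\ln L$, so no
scaling hypothesis is involved. The largest response to one spin is
\begin{equation}
R(t)=\max_{\sigma,x}\ \tfrac12\,|\nabla_xP_tM(\sigma)| .
\end{equation}
Consider two replicas started from $\sigma^{x,+}$ and $\sigma^{x,-}$.
Under any coupling, $\frac12|\nabla_xP_tM(\sigma)|$ is at most the mean
number of sites at which they differ, which is the mean damage. Equality
holds for heat-bath replicas driven by the same random numbers, because
they stay ordered.

The idea is to pair $M$ with a topological quantity that is strongly
correlated with it but is seldom changed by a flip. A closed lattice path
on the torus has winding numbers $(p,q)$ in the horizontal and vertical
directions. Define
\[
W=\{\text{some closed nearest-neighbor path of $+$ spins has }p\ne0\}.
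\]
This event is increasing in the spins. A set of sites is {\em pivotal}
if $W$ holds when its spins are all made $+$ and fails when they are all
made $-$. Let $\pi(r)$ be the probability that $B_r$ is pivotal.

We need the Edwards--Sokal representation \cite{ES}, in which $\sigma$ is
obtained by giving independent fair signs to the clusters of the critical
Fortuin--Kasteleyn (FK) model. We also need three published estimates.

\begin{enumerate}
\item[(A)] In the critical FK-Ising model, a rectangle of fixed aspect
ratio is crossed the long way by an open path with probability at least
$c$, for every size and boundary condition. The same holds for dual-open
paths \cite{DHN}.
\item[(B)] The FK probability that $0$ is connected to $\partial B_m$
lies between $cm^{-1/8}$ and $Cm^{-1/8}$, for every boundary condition on
$B_{2m}$ \cite{DHN}.
\item[(C)] In the critical Ising model on $\mathbb Z^2$, for $1\le r<m$,
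the probability that $B_m\setminus B_r$ is crossed by four paths of
alternating signs is at most $C(r/m)^{21/8-\epsilon}$
\cite{Wu,KL}. The $+$ paths use nearest-neighbor steps and the $-$ paths
may also use diagonal steps. This is the convention dictated by planar
duality, and it is treated in Ref.~\cite{KL}.
\end{enumerate}

The first lemma is a standard mixing estimate that carries (C) over to
the torus. We include its short proof.

\begin{lemma}\label{lem:mix}
An event determined by the spins of $B_n$ is at most $C$ times as likely
on the torus as on $\mathbb Z^2$.
\end{lemma}

\begin{proof}
Let $Z(\xi,\eta)$ be the partition function of the annulus with spins
$\xi$ on $\partial B_n$ and $\eta$ on $\partial B_{2n}$, and put
\[
g(\xi,\eta)=\ln\frac{Z(\xi,\eta)\,Z(-,-)}{Z(\xi,-)\,Z(-,\eta)} .
\]
Ferromagnetic weights are log-supermodular, and this property survives
summation over some of the spins \cite{KR}. Hence $g$ is nondecreasing in
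each argument. By spin reversal symmetry,
\[
0\le g\le g(+,+)=2\ln\frac{Z(+,+)}{Z(+,-)} .
\]
The ratio $Z(+,-)/Z(+,+)$ is the FK probability, with both rims wired
together, that no open path crosses the annulus. Four dual-open rectangle
crossings prevent such a path. By (A) and the FKG inequality the ratio is
at least $c$, so $g\le C$.

Given $\eta$, the law of $\xi$ is proportional to a fixed weight times
$e^{g(\xi,\eta)}$. These laws are therefore within a constant factor of
one another. Given $\xi$, the law of the interior of $B_n$ does not
depend on $\eta$. Averaging over $\eta$ in the two geometries proves the
lemma.
\end{proof}

\begin{lemma}\label{lem:piv}
For $r\ge1$, $\pi(r)\le C(r/L)^{21/8-\epsilon}$. A single site is pivotal
with probability at most $\pi(1)$.
\end{lemma}

\begin{proof}
A set containing a pivotal site is pivotal, which gives the second
statement. For the first we may assume $r<n/2$. Suppose that $B_r$ is
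pivotal. We claim that two distinct $+$ clusters of the annulus
$B_n\setminus B_r$ join its inner rim to its outer rim.

Assume there is at most one. Make $B_r$ all $+$ and choose a closed $+$
path $\Gamma$ with $p\ne0$. It cannot lie inside $B_n$. Take any maximal
segment of $\Gamma$ in $B_n$ that visits $B_r$. The part before its first
visit crosses the annulus, and so does the part after its last visit.
Both parts belong to the unique crossing cluster. The segment can thus be
replaced by a $+$ path in the annulus with the same endpoints. Since
$B_n$ is simply connected, the winding numbers are unchanged.

After all such replacements, we have a closed $+$ path with $p\ne0$ that
avoids $B_r$. This contradicts pivotality and proves the claim.

By planar duality, two distinct crossing $+$ clusters are separated on
both sides by crossing $-$ paths, with diagonal steps allowed. This is
the event in (C) with $m=n$. Lemma~\ref{lem:mix} completes the proof.
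\end{proof}

\begin{lemma}\label{lem:cov}
We have $cL^{15/8}\le\|M\|\le CL^{15/8}$, and
$\avg{\one_WM}\ge a\|M\|$ for a constant $a\in(0,1/2)$.
\end{lemma}

\begin{proof}
The correlation $\avg{\sigma_0\sigma_x}$ is the FK probability that $0$
and $x$ are connected. Applying (B) in two disjoint boxes gives
$\avg{\sigma_0\sigma_x}\le C(1+|x|)^{-1/4}$. Summation gives
$\|M\|\le CL^{15/8}$.

Now condition on the FK configuration $\omega$. The sign of the cluster
of $0$ is fair and independent of the other signs, so
\begin{equation}
\avg{\one_W\sigma_0\mid\omega}=\tfrac12\big[
\Pr(W\mid\omega,\sigma_0=+)-\Pr(W\mid\omega,\sigma_0=-)\big]\ge0 .
\label{es}
\end{equation}
Let $X$ be the event that this cluster contains closed paths with winding
numbers $(1,0)$ and $(0,1)$. On $X$ the bracket in (\ref{es}) equals one.
Indeed, if the cluster is $+$, the first path realizes $W$. If it is $-$,
then $W$ fails, because every closed path with $p\ne0$ shares a site with
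the second path. By translation invariance,
\[
\avg{\one_WM}\ge\tfrac12L^2\Pr(X).
\]

The event $X$ contains the intersection of four increasing FK events:
\begin{enumerate}
\item[(i)] $0$ is connected to $\partial B_{2n}$;
\item[(ii)] an open circuit in $B_{2n}\setminus B_n$ surrounds $B_n$;
\item[(iii)] an open path winds once around the strip $|x_2|\le n$;
\item[(iv)] an open path winds once around the strip $|x_1|\le n$.
\end{enumerate}
To see this, note that the paths in (i), (iii) and (iv) all meet the
circuit in (ii). Event (i) has probability at least $cL^{-1/8}$ by (B).
Each of the others is implied by a bounded number of crossings of
overlapping rectangles, and has probability at least $c$ by (A) and FKG.
One more use of FKG gives $\Pr(X)\ge cL^{-1/8}$.

Thus $\avg{\one_WM}\ge cL^{15/8}$. Since $\avg{\one_WM}\le\|M\|$, both
remaining assertions follow.
\end{proof}

\section{Results}

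We begin with a sum rule. Let $F$ be a nonconstant increasing function of
the spins, and let $I_F=\sum_x\avg{c_x\nabla_xF}$. Irreducibility makes
$I_F$ positive. Choose an initial state $\sigma$ and a site $x$ with
probability $\mu(\sigma)c_x(\sigma)\nabla_xF(\sigma)/I_F$. Let $N_F(t)$
be the average of $\frac12\nabla_xP_tM(\sigma)$ over this choice. Then
$|N_F(t)|\le R(t)$. For $F=\one_W$ we write $I_W$ and $N_W$. In this case
the damage is planted on a pivotal spin.

\begin{theorem}\label{th:sum}
For every such $F$ and every $t\ge0$,
\begin{equation}
\avg{FM}-\avg{F\,P_tM}=I_F\int_0^tN_F(s)\,ds . \label{sum}
\end{equation}
In particular,
\begin{equation}
\int_0^\infty N_W(s)\,ds\ \ge\ cL^{5/2-\epsilon}. \label{52}
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{form}), $-\frac{d}{ds}\avg{F\,P_sM}=I_FN_F(s)$. Integration
gives (\ref{sum}). The function $\nabla_x\one_W$ is the indicator that
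$x$ is pivotal. Since $c_x\le1$, Lemma~\ref{lem:piv} gives
\begin{equation}
I_W\le L^2\pi(1)\le CL^{-5/8+\epsilon}. \label{IW}
\end{equation}
Let $t\to\infty$, so that $P_tM\to0$. Lemma~\ref{lem:cov} then gives
(\ref{52}), because $15/8+5/8=5/2$.
\end{proof}

For comparison, take $F=M$ with the Metropolis or heat-bath rule. The
damage is then planted on an ordinary spin, and its time integral is
$\avg{M^2}/(2\sum_x\avg{c_x})$, which is of order $L^{7/4}$. The
integrated response to a pivotal spin is larger by a factor of at least
$cL^{3/4-\epsilon}$.

The next theorem shows that a response of size $L^{5/2-\epsilon}$ must
accumulate before the magnetization decorrelates. Define $t_L$ by
$\varphi_M(2t_L)=a^2$, with $a$ from Lemma~\ref{lem:cov}.

\begin{theorem}\label{th:main}
We have $t_L\le\tau\ln(1/a)$ and
\begin{equation}
\int_0^{t_L}R(s)\,ds\ \ge\ \int_0^{t_L}N_W(s)\,ds\ \ge\
cL^{5/2-\epsilon}. \label{key}
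\end{equation}
Consequently $\tau\,\sup_tR(t)\ge cL^{5/2-\epsilon}$. If
$N_W(t)\le C(1+t)^\theta$ for all $L$ and $t$, with $\theta\ge0$, then
\[
z(1+\theta)\ge5/2 .
\]
The same conclusion holds if $R(t)$ satisfies this bound.
\end{theorem}

\begin{proof}
The bound on $t_L$ follows from $a^2\le e^{-2t_L/\tau}$. An indicator has
standard deviation at most $1/2$, and $P_tM$ has mean zero. The
Cauchy--Schwarz inequality and detailed balance give
\[
\avg{\one_W\,P_tM}\le\tfrac12\|P_tM\|
=\tfrac12\|M\|\,\varphi_M(2t)^{1/2}.
\]
At $t=t_L$ the right side is $a\|M\|/2$. By Lemma~\ref{lem:cov} and
(\ref{sum}),
\[
I_W\int_0^{t_L}N_W(s)\,ds\ge\tfrac12a\|M\|\ge cL^{15/8}.
\]
Together with (\ref{IW}) this proves (\ref{key}). Under the growth
assumption, (\ref{key}) gives
$(1+t_L)^{1+\theta}\ge cL^{5/2-\epsilon}$. Take logarithms, let
$L\to\infty$, and then let $\epsilon\to0$.
\end{proof}

The theorem bounds the decay time of $\varphi_M$ itself, which is the
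function fitted in Ref.~\cite{LVG}. It also applies to the integrated
correlation time, since $\int_0^\infty\varphi_M(t)\,dt\ge2a^2t_L$. Taking
$\theta=0$ shows that any reversible spin-flip rule with uniformly
bounded mean damage has $z\ge5/2$. This includes every rule admitting a
coupling that does not increase the mean Hamming distance.

The inequality is not far from saturation, as two comparisons with
published data show. Neither comparison is part of the proof. First,
$z=2.1667$ requires $\theta\ge0.153$, while the value measured from a
disordered start is $0.191(3)$. Second, suppose that damage from a
pivotal spin grows with an exponent no larger than that measured value.
Then
\[
z\ \ge\ \frac{5}{2\times1.191(3)}=2.099(5).
\]
The supposition is plausible, since a disordered state has no domains to
absorb the perturbation, but we have not proved it.

Finally, we drop detailed balance and all restrictions on the acceptance
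rule. Consider a random sequence $\sigma^{(0)},\sigma^{(1)},\dots$ in
which each configuration has law $\mu$. The sequence need not be
Markovian. Suppose that move $k$ changes spins only in a box $B_r(X_k)$,
with $r\ge1$, and that
\begin{equation}
\Pr\big(X_k=x\mid\sigma^{(k-1)}\big)\le p_k(x),\qquad
\sum_xp_k(x)\le K, \label{site}
\end{equation}
for some nonrandom numbers $p_k(x)$.

Random, sequential and checkerboard site selection all have $K=1$. The
new spin values may depend on the whole configuration, on the past, and
on auxiliary variables. Thus lifted chains that propose a uniform site
are included. So are demon algorithms started from the canonical
distribution of spins and demons. Condition (\ref{site}) excludes schemes
that steer their moves toward rare sites with an unbounded bias.

\begin{theorem}\label{th:all}
For every such sequence,
\[
\avg{\one_W(\sigma^{(0)})\,M(\sigma^{(k)})}\ge\tfrac12a\|M\|
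\qquad\text{whenever}\qquad
k\le\frac cK\Big(\frac Lr\Big)^{21/8-\epsilon}.
\]
In particular, for single flips and bounded $K$, the magnetization
remains correlated with the initial state for at least
$cL^{5/8-\epsilon}$ sweeps.
\end{theorem}

\begin{proof}
Since $W$ is increasing, move $j$ can change $\one_W$ only if $B_r(X_j)$
is pivotal in $\sigma^{(j-1)}$. By (\ref{site}) and translation
invariance, this has probability at most $K\pi(r)$. Hence
$\one_W(\sigma^{(0)})\ne\one_W(\sigma^{(k)})$ with probability at most
$kK\pi(r)$. As $\sigma^{(k)}$ has law $\mu$, the Cauchy--Schwarz
inequality gives
\[
\avg{\one_W(\sigma^{(0)})\,M(\sigma^{(k)})}
\ge\avg{\one_WM}-\|M\|\sqrt{kK\pi(r)} .
\]
Lemmas~\ref{lem:piv} and \ref{lem:cov} prove the first statement. For the
second, take $r=1$ and count $L^2$ moves as one sweep.
\end{proof}

\section{Conclusion}

The winding of a $+$ cluster around the torus is strongly correlated with
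the magnetization, yet spin flips change it at most $L^{-5/8+o(1)}$ times
per sweep on average. For reversible dynamics this gives
$z(1+\theta)\ge5/2$. For irreversible or nonlocally informed single-flip
algorithms satisfying (\ref{site}) with bounded $K$, it gives a dynamic
exponent of at least $5/8$, so none of them removes critical slowing
down.

We have not obtained a more precise value of $z$, nor an unconditional
bound above $2$ for the Metropolis or heat-bath rule.
Theorem~\ref{th:main} reduces an explicit bound of that kind to one
estimate: that the damage from a pivotal spin grows no faster than
$t^\theta$ for an explicit $\theta<1/4$.

\begin{thebibliography}{99}
\bibitem{HH} P.~C. Hohenberg and B.~I. Halperin, Rev. Mod. Phys.
{\bf 49}, 435 (1977).
\bibitem{LVG} M.-D. Lacasse, J. Vi\~nals and M. Grant, {\em New dynamic
Monte Carlo renormalization group method}, arXiv preprint (June 1992).
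\bibitem{NB} M.~P. Nightingale and H.~W.~J. Bl\"ote, Phys. Rev. Lett.
{\bf 76}, 4548 (1996); Phys. Rev. B {\bf 62}, 1089 (2000).
\bibitem{Halperin} B.~I. Halperin, Phys. Rev. B {\bf 8}, 4437 (1973).
\bibitem{LS} E. Lubetzky and A. Sly, Commun. Math. Phys. {\bf 313}, 815
(2012).
\bibitem{MSW} R. Masaoka, T. Soejima and H. Watanabe, arXiv:2502.09908.
\bibitem{JSS} H.~K. Janssen, B. Schaub and B. Schmittmann, Z. Phys. B
{\bf 73}, 539 (1989).
\bibitem{Grassberger} P. Grassberger, Physica A {\bf 214}, 547 (1995).
\bibitem{Coniglio} A. Coniglio, L. de Arcangelis, H.~J. Herrmann and
N. Jan, Europhys. Lett. {\bf 8}, 315 (1989).
\bibitem{Creutz} M. Creutz, Ann. Phys. (N.Y.) {\bf 167}, 62 (1986).
\bibitem{TCV} K.~S. Turitsyn, M. Chertkov and M. Vucelja, Physica D
{\bf 240}, 410 (2011).
\bibitem{LawlerSokal} G.~F. Lawler and A.~D. Sokal, Trans. Amer. Math.
Soc. {\bf 309}, 557 (1988).
\bibitem{CLP} F. Chen, L. Lov\'asz and I. Pak, in {\em Proc. 31st ACM
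Symposium on Theory of Computing} (1999), p.~275.
\bibitem{Wu} H. Wu, {\em Alternating arm exponents for the critical
planar Ising model}, Ann. Probab. {\bf 46}, 2863 (2018);
arXiv:1605.00985, Theorem~1.2.
\bibitem{GS} C. Garban and J.~E. Steif, {\em Noise Sensitivity of Boolean
Functions and Percolation} (Cambridge University Press, 2014).
\bibitem{ES} R.~G. Edwards and A.~D. Sokal, Phys. Rev. D {\bf 38}, 2009
(1988).
\bibitem{DHN} H. Duminil-Copin, C. Hongler and P. Nolin, Commun. Pure
Appl. Math. {\bf 64}, 1165 (2011).
\bibitem{KL} L. K\"ohler-Schindler and M. Lehmkuehler, {\em The fuzzy
Potts model in the plane: scaling limits and arm exponents},
arXiv:2209.12529. The Ising model is the case of cluster weight $2$ and
fair coloring.
\bibitem{KR} S. Karlin and Y. Rinott, J. Multivariate Anal. {\bf 10}, 467
(1980).
\end{thebibliography}

\end{document}
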